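\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Infinite Hurwitz matrices and monotone convergence]
{Total nonnegativity of infinite Hurwitz matrices via monotone convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Dyachenko's theorem, which describes totally nonnegative infinite
Hurwitz-type matrices both by a bidiagonal factorization and by meromorphic Stieltjes
functions. The proof rests on one observation: minors of order two force the remainders of the
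Routh algorithm to decrease coefficientwise. His two criteria for the distribution of zeros
follow. The same observation leads to the Aissen--Edrei--Schoenberg--Whitney theorem, which the
earlier proofs quote, so nothing beyond textbook facts is assumed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A meromorphic Stieltjes function has zeros and poles that alternate along the negative
semi-axis. Dyachenko~\cite{Dy14} proved that this property can be read from the signs of minors
of one infinite matrix, built from the numerator and the denominator of the function
(Theorem~\ref{th:main}). Our aim is to prove his theorem, together with its two applications,
by elementary means.

A matrix is \emph{totally nonnegative} when it has no negative minors. By the results of
Asner~\cite{Asner} and Kemperman~\cite{Kemperman}, the finite and the infinite Hurwitz matrices
of a real polynomial have this property if the polynomial is positive at the origin and has no
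zeros in the open right half-plane. The first application extends this to power series and
supplies the converse. All series below have real coefficients, and products may be empty,
finite or infinite.

\begin{theorem}[{\cite[Theorem~1.1]{Dy14}}]\label{th:stable}
Let $f(z)=z^j\sum_{k\ge0}f_kz^k$ with $f_0>0$ and an integer $j\ge0$, and put $f_k=0$ for
$k<0$. The Hurwitz matrix $\mathcal H_f=(f_{2l-k})_{k,l\ge0}$ is totally nonnegative precisely
when $f$ converges near the origin to a function
\begin{equation}\label{eq:stable}
f_0z^je^{\gamma_1z+\gamma_2z^2}\,
\frac{\prod_\mu(1+z/x_\mu)\prod_\nu(1+z/\alpha_\nu)(1+z/\overline\alpha_\nu)}
     {\prod_\lambda(1-z^2/y_\lambda^2)}
\end{equation}
in which $\gamma_1,\gamma_2,\Re\alpha_\nu\ge0$, \ $x_\mu,y_\lambda,\Im\alpha_\nu>0$, and the
sums $\sum x_\mu^{-1}$, $\sum\Re(\alpha_\nu^{-1})$, $\sum|\alpha_\nu|^{-2}$,
$\sum y_\lambda^{-2}$ are finite.
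\end{theorem}

From now on a row $(c_0,c_1,\dots)$ of a matrix is identified with the series $\sum c_kz^k$. We
write $\mathcal E$ for the class of functions (and of their Taylor series)
\begin{equation}\label{eq:E}
e^{\gamma z}\,\frac{\prod_\nu(1+s_\nu z)}{\prod_\nu(1-t_\nu z)},\qquad
\gamma,s_\nu,t_\nu\ge0,\quad\sum_\nu(s_\nu+t_\nu)<\infty .
\end{equation}
The second application singles out the entire functions of this class.

\begin{theorem}[{\cite[Theorem~1.2]{Dy14}}]\label{th:entire}
Let $f$ be a power series with $f(0)>0$. The matrix $\mathcal D_f$ with the rows
$f,\,zf',\,zf,\,z^2f',\,z^2f,\dots$ is totally nonnegative precisely when $f/f(0)$ is an entire
function in~$\mathcal E$.
\end{theorem}

The whole class is described by the theorem of Aissen, Edrei, Schoenberg and Whitney.

\begin{theorem}[\cite{ASW,Edrei52}]\label{th:AESW}
Let $f$ be a power series with $f(0)=1$. The Toeplitz matrix $T(f)$ with the rows
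$f,\,zf,\,z^2f,\dots$ is totally nonnegative precisely when $f\in\mathcal E$.
\end{theorem}

\begin{definition}
The class $\mathcal S$ consists of the functions $F$ meromorphic in $\mathbb C$ that have only
negative poles, are nonnegative on $[0,\infty)$, and satisfy $\Im F(z)/\Im z\ge0$ for
non-real~$z$.
\end{definition}

\begin{definition}
A sequence $(\beta_j)_{j\ge0}$ is \emph{admissible} if it is nonnegative and summable, and
$\beta_j=0$ implies $\beta_{j+1}=0$.
\end{definition}

For $p=\sum_{k\ge0}a_kz^k$ and $q=\sum_{k\ge0}b_kz^k$, the \emph{Hurwitz-type matrix} $H(p,q)$
has the rows $q,\,zp,\,zq,\,z^2p,\,z^2q,\dots$. It will be factored by means of bidiagonal
matrices $J(c,\beta)$:
\[
H(p,q)=\begin{pmatrix}
b_0&b_1&b_2&b_3&\dots\\ 0&a_0&a_1&a_2&\dots\\ 0&b_0&b_1&b_2&\dots\\ 0&0&a_0&a_1&\dots\\
\vdots&\vdots&\vdots&\vdots&\ddots\end{pmatrix},\quad
J(c,\beta)=\begin{pmatrix}
c&\beta&0&0&0&\dots\\ 0&0&1&0&0&\dots\\ 0&0&c&\beta&0&\dots\\ 0&0&0&0&1&\dots\\
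\vdots&\vdots&\vdots&\vdots&\vdots&\ddots\end{pmatrix}.
\]
For $A=(a_{kl})_{k,l\ge1}$ and $0<\rho\le1$ put $\|A\|_\rho=\sup_k\sum_l|a_{kl}|\rho^{l-1}$. An
entire function has \emph{genus~$0$} if it equals $cz^m\prod(1+w_\nu z)$ with
$\sum|w_\nu|<\infty$; we allow $c=0$. The main theorem reads as follows.

\begin{theorem}[{\cite[Theorem~1.4]{Dy14}}]\label{th:main}
For formal power series $p$ and $q$ with $p(0)=1$ and $q(0)=b_0$, these three statements are
equivalent.
\begin{enumerate}
\item[(i)] $H(p,q)$ is totally nonnegative.
\item[(ii)] $b_0\ge0$, and there are an admissible sequence $(\beta_j)$ and a totally
nonnegative matrix $T(g)$, $g(0)=1$, such that
\begin{equation}\label{eq:fact}
H(p,q)=\lim_{n\to\infty}\big(J(b_0,\beta_0)J(1,\beta_1)\cdots J(1,\beta_n)\big)\,H(1,1)\,T(g)
\end{equation}
in the norm $\|\cdot\|_\rho$ for some $\rho\in(0,1]$.
\item[(iii)] $p=gP$ and $q=gQ$, where $g\in\mathcal E$, the functions $P$ and $Q$ are entire of
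genus~$0$ without common zeros, and $F=q/p=Q/P$ lies in~$\mathcal S$.
\end{enumerate}
\end{theorem}

\begin{remark}
The absence of common zeros is tacit in the statement in~\cite{Dy14} and explicit in its proof
(Lemma~3.1 there). It is necessary, as $p=q=1-z$ with $g=1$ shows.
\end{remark}

\begin{remark}
As in~\cite{Dy14}, any $\rho\in(0,1]$ below the radius of convergence of $g$ will do, and the
product in parentheses converges by itself in $\|\cdot\|_1$.
\end{remark}

For polynomials, Theorem~\ref{th:main} is due to Holtz and Tyaglov~\cite{HT}, and the
factorization goes back to Holtz~\cite{Holtz}; see also Fisk~\cite[\S3.4]{Fisk} and
Angarone~\cite{Angarone}. The proof in~\cite{Dy14} reaches (ii) from (i) by way of (iii).
Besides Theorem~\ref{th:AESW}, it uses Chebotarev's partial fraction expansion, Grommer's
determinantal criterion, the correspondence theorem for $C$-fractions and Worpitzky's test.
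Theorem~\ref{th:stable} then requires the Grommer--Kre\u\i n stability criterion as well. Later
Dyachenko~\cite{Dy17} proved the analogue of (i)$\iff$(iii) for doubly infinite series by
applying Edrei's theorem to the pencils $Ap+Bq$ and $Aq+Bzp$. That argument quotes the
polynomial case from~\cite{HT} and does not give~(ii).

We go from (i) straight to the factorization. Minors of orders one and two show that the
remainders of the Routh algorithm are nonnegative and decrease coefficientwise
(Lemma~\ref{lem:routh}). Their limit is the factor $g$, and $\sum\beta_j$ converges because it
telescopes. This step involves formal series only. After it, $P$ and $Q$ are given by explicit
sums, from which (iii) is easily read off. Of the results listed in the previous paragraph we
need only Theorem~\ref{th:AESW}, which is the case $q=0$ of Theorem~\ref{th:main}, and in
Subsection~\ref{sec:AESW} we derive that from Lemma~\ref{lem:routh} too.

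The row operation in Lemma~\ref{lem:routh} is the one in~\cite[Lemma~2.1]{Dy14}. Decreasing
remainders also occur in~\cite[Lemma~2.11]{Dy14}, but as a consequence of (iii), obtained by
comparing zeros. Removing infinitely many factors and passing to a monotone limit is a device
of~\cite{ASW}, which Lam and Pylyavskyy~\cite{LP} developed for block Toeplitz matrices.

\section{Basic facts}\label{sec:basic}
The material of this section is essentially classical. In each of our matrices the $l$th column
vanishes below the row $2l$, so every entry of a product is a fixed finite sum. Multiplication is
therefore associative and commutes with entrywise limits. Total nonnegativity is preserved by
such limits and, by the Cauchy--Binet formula, by products. For constants $a,c,\beta,s\ge0$ the
matrices $J(c,\beta)$, $H(a,c)$ and $T(1+sz)$ are totally nonnegative, since each of their minors
equals the product of its diagonal entries. Comparing rows, we find
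\begin{equation}\label{eq:rules}
J(c,\beta)\,H(u,v)=H(v,\,cv+\beta zu),\qquad H(u,v)\,T(g)=H(gu,gv).
\end{equation}
Finally, $T(p)$ and $T(q)$ are submatrices of $H(p,q)$. If $H(p,q)$ is totally nonnegative and
$p(0)=1$, then Theorem~\ref{th:AESW}, applied after deleting zero columns, gives
\begin{equation}\label{eq:pqE}
p\in\mathcal E\quad\text{and}\quad q\in cz^m\mathcal E\quad\text{for some } c\ge0,\ m\ge0.
\end{equation}

\subsection{Interlacing zeros and Hurwitz-type matrices}
Call $(P,Q)$ an \emph{interlacing pair} if there are $c,c'>0$ and $0\le x_1<\dots<x_N$,
$N\ge0$, such that
\[
Q(z)=c\prod_{k\text{ odd}}(z+x_k),\qquad P(z)=c'\prod_{k\text{ even}}(z+x_k).
\]

\begin{lemma}[{cf.~\cite{Holtz}, \cite[\S3.4]{Fisk}}]\label{lem:poly}
If $(P,Q)$ is an interlacing pair, then $H(P,Q)$ is totally nonnegative.
\end{lemma}
\begin{proof}
We use induction on $N$. For $N=0$ both polynomials are constants. Let $N\ge1$, put $F=Q/P$ and
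$b=F(0)\ge0$, and write $Q=bP+zR$, so that $\deg R\le\deg Q-1$. On $[0,\infty)$ the function $F$
is a product of nonnegative strictly increasing factors, namely $(z+x_{k-1})/(z+x_k)$ for even
$k$ and possibly $z+x_N$, times a positive constant. Hence $R>0$ on $(0,\infty)$.

For each even $k$ with $2\le k<N$, the function $F$ runs from $0$ to $+\infty$ on
$[-x_{k+1},-x_k)$. It takes the value $b$ there, so $R(-y_k)=0$ for some
$y_k\in(x_k,x_{k+1}]$. These are $\deg Q-1$ zeros, hence all the zeros of $R$. Thus $(R,P)$ is
an interlacing pair with the $N-1$ points $x_2<y_2<x_4<\cdots$, and $H(P,Q)=J(b,1)H(R,P)$.
\end{proof}

\subsection{Continued fractions with summable coefficients}
The facts about continued fractions proved here go back to Euler, \'Sleszy\'nski, Stieltjes and
Maillet; see~\cite{Perron}. Fix $b_0\ge0$ and an admissible sequence $(\beta_j)$. For $j\ge0$
let
\[
K_j(z)=\sum_X\ \prod_{i\in X}(\beta_iz),
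\]
where $X$ runs over the finite subsets of $\{j+1,j+2,\dots\}$ containing no two consecutive
integers; the empty set contributes~$1$. Separating the sets that contain $j$ from the others
gives
\begin{equation}\label{eq:K}
K_{j-1}=K_j+\beta_jzK_{j+1},\qquad j\ge1.
\end{equation}
Define
\begin{equation}\label{eq:PQ}
P=K_0,\qquad Q=b_0K_0+\beta_0zK_1 .
\end{equation}
Since $|K_j(z)-1|\le\prod_{i>j}(1+\beta_i|z|)-1$, all these functions are entire,
$K_j(z)\to1$ as $j\to\infty$, and
\begin{equation}\label{eq:growth}
|P(z)|+|Q(z)|\le C_\varepsilon e^{\varepsilon|z|}\quad\text{for every }\varepsilon>0.
\end{equation}
Replacing every $\beta_i$ with $i>n$ by zero turns $K_n$ and $K_{n+1}$ into $1$, and turns $P,Q$
into polynomials $P_n,Q_n$. These tend to $P,Q$ coefficientwise and locally uniformly.

\begin{lemma}\label{lem:W}
The products $W_n=J(b_0,\beta_0)J(1,\beta_1)\cdots J(1,\beta_n)$ converge in $\|\cdot\|_1$ to a
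matrix $W$, and $WH(1,1)=H(P,Q)$.
\end{lemma}
\begin{proof}
The norm $\|\cdot\|_1$ is complete and submultiplicative, so
$\|W_n\|_1\le C\coloneqq(1+b_0)\prod_{j\ge0}(1+\beta_j)$. Put $J_n=J(1,\beta_n)$ and
$E=J(1,0)$. Then $E^2=E$ and $\|J_n-E\|_1=\beta_n$. For $n\ge1$ the difference
\[
W_{n+1}-W_n=W_n(J_{n+1}-E)+W_{n-1}(J_n-E)(E-I)
\]
therefore has norm at most $C(\beta_{n+1}+2\beta_n)$, which is summable. By
\eqref{eq:rules}, \eqref{eq:K} and~\eqref{eq:PQ} we have $W_nH(1,1)=H(P_n,Q_n)$, and it remains
to let $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem:S}
The functions $P$ and $Q$ have genus~$0$ and no common zeros, the zeros of $P$ are negative,
and $Q/P\in\mathcal S$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:W} the matrix $H(P,Q)$ is totally nonnegative, so \eqref{eq:pqE} applies to
$P$ and $Q$. In the corresponding products~\eqref{eq:E} all $t_\nu$ vanish because the functions
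are entire, and $\gamma=0$ by~\eqref{eq:growth}. This gives the genus and the location of the
zeros.

If $K_j$ has a zero, then $K_j\not\equiv1$, so $\beta_j>0$ by admissibility. Hence
\eqref{eq:PQ} and~\eqref{eq:K} show that a common zero of $P$ and $Q$, which cannot be the
origin, is in turn a zero of $K_1,K_2,\dots$. This contradicts $K_j\to1$.

Let $\Im z>0$. The convex sector $\Sigma_z=\{w\ne0:0\le\arg w\le\arg z\}$ contains~$1$ and is
mapped into itself by $w\mapsto z/w$, hence also by $w\mapsto1+\beta z/w$ for $\beta\ge0$. For
the sequence truncated after $\beta_n$, descending induction in~\eqref{eq:K} thus gives
$K_j(z)/K_{j+1}(z)\in\Sigma_z$ for $j=n,\dots,0$. Consequently,
\begin{equation}\label{eq:sector}
P_n(z)\ne0\quad\text{and}\quad Q_n(z)/P_n(z)\in\Sigma_z\cup\{0\}.
\end{equation}
In the limit $\Im\big(Q(z)/P(z)\big)\ge0$. Since $P$ and $Q$ have nonnegative coefficients,
$Q/P\in\mathcal S$.
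\end{proof}

\section{Total nonnegativity of Hurwitz-type matrices}
One more lemma is needed for Theorem~\ref{th:main}. A \emph{top minor} of a matrix is a minor
formed by its first $n$ rows and any $n$ columns, for some $n$. Let $M(p,q)$ be the matrix with
the rows $p,\,q,\,zp,\,zq,\dots$, that is, $H(p,q)$ without its first row and first column. We
write $u\preceq v$ if $v-u$ has nonnegative coefficients.

\begin{lemma}\label{lem:routh}
Let $p(0)=1$ and $q(0)=b_0\ge0$, and let the top minors of $M(p,q)$ be nonnegative. Then there
are an admissible sequence $(\beta_j)$ and a series $g$ with $g(0)=1$ and
$0\preceq g\preceq p$ such that $p=gP$ and $q=gQ$, where $P$ and $Q$ are given
by~\eqref{eq:PQ}.
\end{lemma}
\begin{proof}
Write $q=b_0p+zr$ with $r=\sum r_kz^k$. From each row $z^kq$ of $M(p,q)$ subtract $b_0$ times
the preceding row. The top minors do not change, and the rows become
$p,\,zr,\,zp,\,z^2r,\dots$. The first column is now $(1,0,0,\dots)^{\mathsf T}$, and deleting it
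together with the first row leaves $M(r,p)$. So the top minors of $M(r,p)$ are nonnegative.
Among them are $r_k$ and $r_0a_k-r_k$. With $\beta_0=r_0$, this says that
\begin{equation}\label{eq:key}
0\preceq r\preceq\beta_0\,p .
\end{equation}

Put $p_{-1}=q$ and $p_0=p$; the top minors of order one give $p_0\succeq0$. If $\beta_0>0$, let
$p_1=r/\beta_0$. The pair $(p_1,p_0)$ satisfies the hypotheses of the lemma, so the step can be
repeated to produce $\beta_1,p_2,\beta_2,\dots$. If some $\beta_j$ vanishes, then so does the
corresponding $r$ by~\eqref{eq:key}, and we set $\beta_i=0$ and $p_i=p_j$ for all $i>j$. In
either case
\[
p_{j-1}=p_{j-1}(0)\,p_j+\beta_jzp_{j+1},\qquad p_j(0)=1,\qquad 0\preceq p_{j+1}\preceq p_j
\qquad(j\ge0).
\]
Thus $p_j$ decreases coefficientwise to a series $g$ with $g(0)=1$ and $0\preceq g\preceq p$.
For $j\ge1$ the coefficients of $z$ give $\beta_j=p_{j-1}'(0)-p_j'(0)$, whence
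$\sum_{j\ge1}\beta_j\le a_1$ and $(\beta_j)$ is admissible. By~\eqref{eq:rules} and
Lemma~\ref{lem:W},
\[
H(p,q)=W_nH(p_{n+1},p_n)\xrightarrow{n\to\infty}WH(g,g)=WH(1,1)T(g)=H(gP,gQ)
\]
entrywise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i)$\implies$(ii). Lemma~\ref{lem:routh} gives $p=gP$ and $q=gQ$. By~\eqref{eq:pqE}, $g=p/P$ is
meromorphic and $q$ has no negative poles. By Lemma~\ref{lem:S}, every zero of $P$ is negative
and is not a zero of $Q$, so $g=q/Q$ is regular there. Hence all the linear factors of $P$
cancel against factors of $p\in\mathcal E$, which leaves $g\in\mathcal E$. So $T(g)$ is totally
nonnegative by Theorem~\ref{th:AESW}. If $\rho\in(0,1]$ is less than the radius of convergence
of $g$, then the inequality $\|AB\|_\rho\le\|A\|_1\|B\|_\rho$ and Lemma~\ref{lem:W} yield
\[
\|H(p,q)-W_nH(1,1)T(g)\|_\rho=\|(W-W_n)H(g,g)\|_\rho\le\|W-W_n\|_1\,g(\rho)\to0 .
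\]

(ii)$\implies$(iii). By Lemma~\ref{lem:W} and~\eqref{eq:rules}, the entrywise limit
in~\eqref{eq:fact} is $H(gP,gQ)$. Now apply Lemma~\ref{lem:S} to $P$ and $Q$, and
Theorem~\ref{th:AESW} to~$g$.

(iii)$\implies$(i). Since $H(p,q)=H(P,Q)T(g)$, by Theorem~\ref{th:AESW} it is enough to treat
$H(P,Q)$. If $F$ is constant, then $Q=b_0P$ with $b_0\ge0$. In this case $P$ has no zeros, so
$P=1$ and $H(P,Q)=H(1,b_0)$.

Otherwise, the open mapping theorem gives $\Im F\ne0$ off the real axis, so the zeros of $F$ are
real. At a real point $x$, let $c(z-x)^m$ be the leading term of $F$ if $x$ is a pole, and of
$F-F(x)$ if it is not. This term must have a nonnegative imaginary part for $\Im z>0$, which
forces either $m=1$, $c>0$ or $m=-1$, $c<0$. Thus the zeros and poles of $F$ are simple, and $F$
increases along the real axis except at the poles, where it jumps from $+\infty$ to $-\infty$.
As $F(0)\ge0$ and the poles are negative, the zeros and poles form a finite or infinite sequence
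$0\ge-x_1>-x_2>\cdots$ with the zeros in the odd places and the poles in the even places. These
are exactly the zeros of $Q$ and of $P$, respectively. Both functions have genus~$0$, with
$P(0)=1$ and $F(1)>0$, so their partial products over $k\le N$ are interlacing pairs converging
to $(P,Q)$. Lemma~\ref{lem:poly} completes the proof.
\end{proof}

\section{Distribution of zeros and poles}
\subsection{The two applications}
We begin with a classical fact (cf.~\cite[Ch.~VIII]{Levin}) and include its proof.

\begin{lemma}\label{lem:limit}
Let an entire function $h$ be the coefficientwise limit of real polynomials $h_n$ that satisfy
$h_n(0)=1$ and have no zeros with $\Re z>0$. Then $h$ has the form~\eqref{eq:stable} with
$f_0=1$, $j=0$ and no denominator.
\end{lemma}
\begin{proof}
Write $h_n=\prod_{k\ge1}(1+w_{nk}z)$, where $\Re w_{nk}\ge0$ and
$|w_{n1}|\ge|w_{n2}|\ge\cdots$, the list being padded with zeros. The power sums
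$\sum_kw_{nk}^m$ are fixed multiples of the Taylor coefficients of $\log h_n$, so they are real
and tend to limits $\sigma_m$. Therefore
\[
\sum_k|w_{nk}|^2=2\sum_k(\Re w_{nk})^2-\sum_kw_{nk}^2
\le2\Big(\sum_kw_{nk}\Big)^2-\sum_kw_{nk}^2\le C,
\]
and $|w_{nk}|^2\le C/k$. Pass to a subsequence along which $w_{nk}\to w_k$ for each $k$. The
tails of $\sum_k(\Re w_{nk})^2$ and of $\sum_k|w_{nk}|^m$, $m\ge3$, are small uniformly in $n$,
so in these sums we may pass to the limit termwise. In particular, $\sigma_m=\sum w_k^m$ for
$m\ge3$. Fatou's lemma, applied to $|w_{nk}|^2$, $\Re w_{nk}$ and $(\Im w_{nk})^2$, gives
\[
\sum|w_k|^2\le C,\qquad\sum\Re w_k\le\sigma_1,\qquad\sigma_2\le\Re\sum w_k^2 .
\]
Comparing the Taylor series of the logarithms, we obtain
\[
h(z)=e^{\sigma_1z+\gamma_2z^2}\prod_k(1+w_kz)e^{-w_kz},\qquad
\gamma_2=\tfrac12\Big(\sum w_k^2-\sigma_2\Big).
\]
Since $h$ is real, the non-real $w_k$ come in conjugate pairs, and so $\gamma_2\ge0$. Grouping
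these pairs gives~\eqref{eq:stable} with $\gamma_1=\sigma_1-\sum\Re w_k\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:entire}]
Assume that $f(0)=1$. Deleting the first row of $\mathcal D_f=H(f',f)$ leaves $H(f,zf')$. If
$\mathcal D_f$ is totally nonnegative, then $f\in\mathcal E$ by~\eqref{eq:pqE}, and
$zf'/f\in\mathcal S$ by Theorem~\ref{th:main}. A pole of $f$ would be a positive pole of
$zf'/f$, so $f$ is entire.

Conversely, an entire function in $\mathcal E$ is a coefficientwise limit of non-constant
polynomials $u$ with $u(0)=1$ and simple negative zeros. By Rolle's theorem $(u',u)$ is an
interlacing pair, and Lemma~\ref{lem:poly} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stable}]
Assume that $j=0$ and $f_0=1$. Define $p$ and $q$ by
\begin{equation}\label{eq:split}
f(z)=p(z^2)+q(z^2)/z,\qquad\text{so that}\quad q(0)=0\quad\text{and}\quad
\mathcal H_f=M(p,q).
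\end{equation}
Deleting the first row of $\mathcal H_f$ leaves $H(p,q)$. If $\mathcal H_f$ is totally
nonnegative, then the proof of Theorem~\ref{th:main} gives $g\in\mathcal E$ such that
\begin{equation}\label{eq:gh}
f(z)=g(z^2)\,h(z),\qquad h(z)=P(z^2)+Q(z^2)/z,
\end{equation}
with $P,Q$ as in~\eqref{eq:PQ} and $b_0=0$. The polynomials $h_n(z)=P_n(z^2)+Q_n(z^2)/z$ tend to
$h$. For $0<\arg z<\pi/2$, the relation~\eqref{eq:sector} at the point $z^2$ shows that
$\Re\big(h_n(z)/P_n(z^2)\big)\ge1$. As the coefficients of $h_n$ are nonnegative, it follows that
$h_n$ has no zeros with $\Re z>0$. By Lemma~\ref{lem:limit}, $h$ has the form~\eqref{eq:stable}.
So does $g(z^2)$, with purely imaginary $\alpha_\nu$, and hence so does $f$.

Conversely, a function~\eqref{eq:stable} equals $g(z^2)h(z)$, where
$g(z)=e^{\gamma_2z}/\prod(1-z/y_\lambda^2)$ lies in $\mathcal E$ and $h$ is a coefficientwise
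limit of non-constant real polynomials that equal $1$ at the origin and have all their zeros in
$\Re z<0$. Since $\mathcal H_f=\mathcal H_hT(g)$, it is enough to consider such a polynomial
$h(z)=V(z^2)+zU(z^2)$, say of degree $d$. Its coefficients are positive. As $y$ runs over
$[0,\infty)$, the argument of
\[
h(iy)=V(-y^2)+iy\,U(-y^2)
\]
increases continuously from $0$ to $d\pi/2$. Its passages through $k\pi/2$, $k=1,\dots,d-1$,
give negative zeros of $V$ and $U$ alternately. These are all their zeros, because
$\deg U+\deg V=d-1$. Thus $(U,V)$ is an interlacing pair, and $\mathcal H_h=H(U,V)$ is totally
nonnegative by Lemma~\ref{lem:poly}.
\end{proof}

\subsection{Toeplitz matrices}\label{sec:AESW}
We close with a proof of the one theorem quoted so far. It relies on~\eqref{eq:growth} and on
Lemmas~\ref{lem:W} and~\ref{lem:routh}, which were obtained without it. The reduction to a
function with no zeros or poles is the method of~\cite{ASW}. That such a function is an
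exponential is Edrei's part of the theorem, proved in~\cite{Edrei52} by Nevanlinna theory. As far
as we recall, even and odd parts and continued fractions also occur in his paper~\cite{Edrei53}.
We have not been able to compare the arguments, and we claim no priority for this step.

\begin{proof}[Proof of Theorem~\ref{th:AESW}]
Put $f^*(z)=1/f(-z)$. Consider the leading $N\times N$ blocks of $T(f)$ and $T(f^*)$. By
Jacobi's formula for the minors of an inverse matrix, the minor of $T(f^*)$ with rows $X$ and
columns $Y$ equals the minor of $T(f)$ with rows $Y^c$ and columns $X^c$, the complements being
taken in $\{1,\dots,N\}$. If the former is a top minor, then reflection in the antidiagonal,
which fixes a Toeplitz block, turns the latter into a top minor. So $f\mapsto f^*$ preserves
the total nonnegativity of $T(f)$. It also preserves the class $\mathcal P$ of series $f$ with
$f(0)=1$ for which the top minors of $T(f)$ are nonnegative.

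Every $f\in\mathcal E$ is a limit of finite products of factors $1+sz$ and $(1+tz)^*$ with
$s,t\ge0$, so $T(f)$ is totally nonnegative. It remains to show that
$\mathcal P\subset\mathcal E$.

\emph{Removing the poles.} Let $f=\sum f_kz^k\in\mathcal P$. Then $f_k\ge0$ and
$f_kf_{l-1}\ge f_{k-1}f_l$ for $1\le k<l$. So either $f$ is a polynomial, and we put $t=0$, or
all $f_k$ are positive and $f_{k+1}/f_k$ decreases to some $t\ge0$. The radius of convergence of
$f$ is $1/t$. We claim that $\hat f=(1-tz)f\in\mathcal P$, and may assume $t>0$. Take a top minor
of $T(f)$ of order $n+1$ whose last column corresponds to $z^m$. Row operations change its rows
into $\hat f,\dots,z^{n-1}\hat f,\,z^nf$. After division by $f_{m-n}$, the last column tends to
$(0,\dots,0,1)^{\mathsf T}$ as $m\to\infty$. Every top minor of $T(\hat f)$ of order $n$ arises
as such a limit, which proves the claim.

Iterating, we get series $f\prod_{\nu\le n}(1-t_\nu z)\in\mathcal P$ with radii of convergence
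$1/t_{n+1}$. They are nonnegative and decrease coefficientwise, and their coefficients of $z$
show that $\sum t_\nu\le f_1$. Hence $t_\nu\to0$, and the limit
$\tilde f=f\prod(1-t_\nu z)\in\mathcal P$ is entire.

\emph{Removing the zeros.} The same procedure applied to $\tilde f^*$ gives an entire function
$u\in\mathcal P$ such that
\begin{equation}\label{eq:u}
u(z)\tilde f(-z)=\prod(1-s_\nu z),\qquad s_\nu\ge0,\quad\sum s_\nu<\infty .
\end{equation}
A zero of $u$ would be positive, whereas $u\ge1$ on $[0,\infty)$. So $u$ has no zeros.

\emph{The exponential factor.} The matrix $\mathcal H_u$ consists of every second column of
$T(u)$, so its top minors are nonnegative. Split $u$ as in~\eqref{eq:split}.
Lemma~\ref{lem:routh} gives $u(z)=g(z^2)h(z)$ with $h$ as in~\eqref{eq:gh}, and $g$ is entire
because $0\preceq g\preceq p$. Thus $h$ has no zeros, and
$\log|h(z)|\le\varepsilon|z|^2+O_\varepsilon(1)$ for every $\varepsilon>0$
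by~\eqref{eq:growth}. The Borel--Carath\'eodory inequality shows that $\log h$ is linear, that
is,
\[
u(z)=e^{\gamma z}g(z^2),\qquad\gamma=u'(0)\ge0,\quad g\succeq0 .
\]
The function $u^*(z)=e^{\gamma z}/g(z^2)$ is also entire, has no zeros and lies in
$\mathcal P$, so the same argument gives $1/g\succeq0$. Two series with nonnegative coefficients
whose product is $1$ are constant. Hence $g=1$ and $u=e^{\gamma z}$. By~\eqref{eq:u} we have
$\tilde f=e^{\gamma z}\prod(1+s_\nu z)$, and so $f\in\mathcal E$.
\end{proof}

\end{document}
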